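# One Auslander–Reiten component ℤQ determines the whole category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a finite connected acyclic quiver that is not Dynkin. We prove that if a connected Hom-finite algebraic triangulated category has one Auslander–Reiten component of shape $\mathbb ZQ$, then all its indecomposable objects and all its Auslander–Reiten triangles come from $D^b(kQ)$. In particular, a connected self-injective algebra with a Euclidean stable component is tame, and even domestic. A connected algebra whose derived category has a component $\mathbb ZQ$ is derived equivalent to $kQ$.

## 1. Introduction

Throughout, $k$ is algebraically closed, algebras are finite-dimensional, and AR means Auslander–Reiten.

By theorems of Auslander and Riedtmann [Rie], a connected self-injective algebra with a stable component of Dynkin tree class is representation-finite, and that component is its whole stable AR quiver. We solve the corresponding problem in infinite type.

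> Does one stable component with finitely many $\tau$-orbits determine the representation type and the rest of the AR quiver? In particular, must an algebra with a Euclidean stable component be tame, if it is connected and self-injective?

By [HPR, Zh], an infinite component of this kind is $\mathbb ZQ$ with $Q$ finite and acyclic. The quiver $Q$ is not Dynkin, since length is positive and is additive on all but finitely many meshes.

### Previous results

To my knowledge, the best known results are the following.

* **Euclidean components of self-injective algebras.** Such a component is attached to a projective module (Butler–Ringel [BR]) and has complexity two (Kerner–Zacharia [KZ]). These components are understood for blocks of group algebras and for special biserial algebras; see Erdmann–Skowroński [ES]. Scherotzke [S1] obtained restrictions when a group of automorphisms permutes the simple modules transitively. For the Kronecker quiver, Külshammer [Kü, §4], building on Erdmann [Er], proved that the algebra is special biserial and hence tame. For $\tilde A_2$ he obtained partial information.
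* **Arbitrary finite $Q$.** Self-injective algebras of tilted type provide examples; see [EKS] for the wild case. Skowroński–Yamagata [SY] proved a converse under additional hypotheses, including that a slice has hereditary endomorphism algebra.
* **Triangulated categories.** For the Dynkin case see Amiot [Am], Scherotzke [S2] and Diveris–Purin–Webb [DPW]. In the Euclidean case, [DPW] restricts the tree classes of components linked to the given one by a nonzero morphism. Scherotzke [S3] showed that $D^b(\operatorname{mod}A)$ has finitely many components of Euclidean tree class up to shift.

### New results

Let $\mathcal T$ be an essentially small, Hom-finite, idempotent complete, algebraic triangulated $k$-category. Call it *connected* if it is not a product of two nonzero triangulated subcategories. An AR component is *stable* if each of its objects both starts and ends an AR triangle. We do not assume that $\mathcal T$ has a Serre functor.

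From now on, $Q$ is a finite connected acyclic non-Dynkin quiver, $\Lambda$ is its path algebra, and $\mathcal D=D^b(\operatorname{mod}\Lambda)$. Let $\mathcal P\cong\mathbb ZQ$ be the component of $\mathcal D$ containing the indecomposable projectives. Let $\mathcal R$ be the class of indecomposable regular modules.

**Theorem A.** *Suppose that $\mathcal T$ is connected and has a stable component $\Theta\cong\mathbb ZQ$. Let $m\ge0$ generate the group $\{n\in\mathbb Z:\Theta[n]=\Theta\}$. There are a triangle functor $F:\mathcal D\to\mathcal T$ and a triangle autoequivalence $\gamma$ of $\mathcal D$, with $\gamma\mathcal P=\mathcal P[m]$ and $\gamma\mathcal R=\mathcal R[m]$, such that:*

1. *$F$ is dense and preserves indecomposables and AR triangles.*
2. *For indecomposable $M,N$, we have $FM\cong FN$ if and only if $N\cong\gamma^iM$ for some $i$. Thus the AR quiver of $\mathcal T$ is that of $\mathcal D$ modulo $\langle\gamma\rangle$.*
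3. *If $m=0$, then $\gamma=\mathrm{id}$ and $F$ is an equivalence. If $m\ge2$, then $F$ induces an equivalence from the orbit category $\mathcal D/\gamma$ to $\mathcal T$.*

For $m=1$ we assert (1) and (2), but not an equivalence with the orbit category.

**Theorem B.** *Let $A$ be a connected self-injective algebra with a stable component $\Theta\cong\mathbb ZQ$. Then $m\ge1$, and the following hold.*

1. *The stable AR quiver consists of $\Theta,\Omega\Theta,\dots,\Omega^{m-1}\Theta$ and $m$ copies of the regular part of the AR quiver of $\Lambda$.*
2. *If $Q$ is Euclidean, then $A$ is domestic, and $m$ one-parameter families suffice.*
3. *If $Q$ is wild, then $A$ is wild.*

**Theorem C.** *For a connected algebra $A$, the category $D^b(\operatorname{mod}A)$ has a stable component $\mathbb ZQ$ if and only if it is triangle equivalent to $\mathcal D$.*

For example, no non-domestic block of a finite group scheme or of a finite-dimensional Hopf algebra has a Euclidean component.

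### Method

Külshammer showed that one Kronecker component, together with its syzygy shifts, controls a whole block. His proof uses the fact that the attached projectives have length four, which is special to that quiver. Our argument resembles the other tool in [Kü], comparison with a smaller algebra through a Frobenius extension.

Here the smaller algebra is $\Lambda$, and $F$ plays the roles of both induction and coinduction. For each $V\in\mathcal T$ we construct a $\Lambda$-module $\Phi V$ and maps $F\Phi V\to V\to F\Phi V$ with invertible composite. The construction of $F$ follows Riedtmann's well-behaved functors [Rie] and the lifting arguments of [Am, KR].

## 2. Preliminaries

Modules are right modules, and $(-)^*$ is the $k$-dual. An arrow $i\to j$ of $Q$ gives an irreducible map $P_i\to P_j$, where $P_i=e_i\Lambda$. The Serre functor of $\mathcal D$ is $\tau[1]$, and the indecomposable injectives are $I_i=\tau P_i[1]$. We identify a module $N$ with $\mathcal D(\Lambda,N)$.

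We use the following standard facts [Ha, R1, R2].

**(H1)** The indecomposables of $\mathcal D$ form the disjoint union of the $\mathcal P[n]$ and $\mathcal R[n]$. Indecomposable preprojective modules lie in $\mathcal P$, and indecomposable preinjective modules lie in $\mathcal P[1]$. We have $\mathcal D(\tau^aP_i,\tau^bP_j)=0$ for $b>a$. The regular components are tubes if $Q$ is Euclidean, and are $\mathbb ZA_\infty$ if $Q$ is wild.

**(H2)** If $Q$ is wild and $M,N\in\mathcal R$, then for $r\gg0$ we have $\operatorname{Hom}(\tau^rM,N)=0$ (Kerner [Kr]) and $\operatorname{Hom}(M,\tau^rN)\neq0$ (Baer [Ba]).

**(H3)** The sum of the objects on a section of $\mathcal P$ is a tilting object of $\mathcal D$.

For a module $N$, its minimal projective and injective resolutions give triangles that we always denote by
$$P'\xrightarrow{f}P\xrightarrow{\pi}N\xrightarrow{\delta}P'[1],\qquad N\xrightarrow{\iota}I\xrightarrow{d}I'\to N[1].$$
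Since $\operatorname{Ext}^2_\Lambda=0$, we have:

**(H4)** Every morphism $N\to M[1]$, with $M$ a module, factors through $\iota$.

We also use the local form of Serre duality [RV, I.2.3]. Let $w:Y\to\tau Y[1]$ be the connecting map of an AR triangle. Then $w$ factors through every nonzero map starting at $Y$, and through every nonzero map ending at $\tau Y[1]$. Hence, for any linear form $t$ with $t(w)\ne0$ and any object $V$, the pairing
$$\operatorname{Hom}(V,\tau Y[1])\times\operatorname{Hom}(Y,V)\to k,\qquad(b,h)\mapsto t(bh)\tag{2.1}$$
is perfect.

## 3. Adapted functors

Fix $\mathcal T$ and $\Theta$ as in Theorem A. Write $\mathcal T=\operatorname{per}\mathcal A$ for a small dg category $\mathcal A$ [Ke]. A functor $\mathcal D\to\mathcal T$ is *standard* if it has the form $-\otimes^{\mathbf L}_\Lambda B$ for a dg bimodule $B$. We use the same term for functors $\mathcal D\to\mathcal D$. Shifts and composites of standard functors are standard.

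**Lemma 3.1.** *Every $k$-linear functor $\operatorname{proj}\Lambda\to\mathcal T$ extends to a standard functor, uniquely up to isomorphism.*

*Proof.* Represent the images of the $P_i$ by cofibrant dg modules, and the images of the arrows by maps of dg modules. Since $\Lambda$ has no relations, the direct sum is a bimodule $B$. This proves existence.

For two such bimodules $B,B'$, the resolution
$$0\to\bigoplus_{\alpha:i\to j}\Lambda e_j\otimes e_i\Lambda\to\bigoplus_i\Lambda e_i\otimes e_i\Lambda\to\Lambda\to0$$
gives an exact sequence
$$\operatorname{Hom}_{D(\Lambda^{op}\otimes\mathcal A)}(B,B')\to\prod_i\mathcal T(e_iB,e_iB')\to\prod_{\alpha:i\to j}\mathcal T(e_iB,e_jB').$$
The second map is $(\varphi_i)\mapsto(\alpha\varphi_i-\varphi_j\alpha)$. So a natural isomorphism on $\operatorname{proj}\Lambda$ lifts to a morphism in the derived category of bimodules. It is invertible because every $\varphi_i$ is. ∎

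Call a $k$-linear triangle functor $F:\mathcal D\to\mathcal T$ *adapted* if it induces a bijection $\mathcal P\to\Theta$ and sends the AR triangles of $\mathcal P$ to AR triangles.

**Lemma 3.2.** *There is a standard adapted functor.*

*Proof.* Choose a copy of $Q$ as a section of $\Theta$, with vertices $X_i$. Represent its arrows by maps that give bases of the spaces $\operatorname{Irr}=\operatorname{rad}/\operatorname{rad}^2$. Lemma 3.1 gives $F$ with $FP_i=X_i$, taking the arrows to these maps.

Suppose that $F$ takes a section of $\mathcal P$ to the corresponding section of $\Theta$. Suppose also that its arrows are represented by maps that give bases of $\operatorname{Irr}$ both before and after applying $F$.

If $Y$ is a source of this section, the chosen maps starting at $Y$ form a source map, and so do their images. Thus $F$ takes the AR triangle $Y\to W\to\tau^{-1}Y\to Y[1]$ to an AR triangle. In particular, the components of $W\to\tau^{-1}Y$ give bases of $\operatorname{Irr}$, as do their images. Our hypothesis therefore holds for the section obtained by replacing $Y$ with $\tau^{-1}Y$.

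The dual argument applies at sinks. Iterating in both directions reaches every mesh. ∎

Now let $F$ be any adapted functor. Put
$$X=F\Lambda,\qquad X_i=FP_i,\qquad\tau X=F\tau\Lambda,\qquad\mathcal C=\operatorname{add}\Theta.$$
Let $\mathfrak r$ be the radical of the category $\mathcal C$, and let $J=\bigcap_n\mathfrak r^n$. The ideal $J$ does not depend on $F$. It is nilpotent in each endomorphism algebra.

**Lemma 3.3.** *Let $Y,Z\in\operatorname{add}\mathcal P$.*

(a) *$F$ is injective on $\mathcal D(Y,M)$ for every $M\in\mathcal D$.*

(b) *If $b:Y\to M$ with $M\in\operatorname{add}\mathcal P[1]$, then $Fb\circ J(FZ,FY)=0$.*

(c) *$\mathcal T(FZ,FY)=F\mathcal D(Z,Y)\oplus J(FZ,FY)$.*

(d) *If $V$ has no nonzero summand in $\operatorname{add}\tau X$, every map $\tau X\to V$ factors through $\operatorname{add}X$.*

(e) *For projective $P$, the $\operatorname{End}(\tau X)$-module $\mathcal T(\tau X,FP)$ is generated by $F\mathcal D(\tau\Lambda,P)$.*

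*Proof.* (a) We may assume that $Y$ is indecomposable. Its AR connecting map $w_Y$ factors through every nonzero map $Y\to M$, and $Fw_Y\ne0$.

(b) Put $Y_0=Y$, and let $Y_{n+1}\to Y_n$ be the direct sum of the sink maps of the indecomposable summands of $Y_n$. Let $q_n:Y_n\to Y$ be the composite. Since $F$ preserves these sink maps, induction gives
$$\mathfrak r^n(FZ,FY)=Fq_n\circ\mathcal T(FZ,FY_n).\tag{3.1}$$
As $Q$ is finite and acyclic, the exponents $a$ of the summands $\tau^aP_i$ of $Y_n$ tend uniformly to $+\infty$. By Serre duality and (H1), $\mathcal D(Y_n,M)=0$ for $n\gg0$. So $bq_n=0$, which proves (b).

(c) Modulo $\mathfrak r$, a map between indecomposables is zero or a scalar multiple of an identity. Since $F$ is injective on $\mathcal P$, the equality
$$\mathcal T(FZ,FY)=F\mathcal D(Z,Y)+Fq_n\circ\mathcal T(FZ,FY_n)$$
holds for $n=1$. By iteration it holds for all $n$. For large $n$ the last term is $J(FZ,FY)$.

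To see that the sum is direct, let $Z$ be indecomposable and $0\ne a:Z\to Y$. Write $w_Z=ba$. If $Fa\in J$, then (b) gives $Fw_Z=0$, a contradiction.

(d) A map $F\tau P_i\to V$ factors through the image of the source map of $\tau P_i$. The target of that source map is a sum of projectives and of objects $\tau P_j$ with $i\to j$. Use induction along $Q$.

(e) Argue dually with the sink maps of the $P_j$, noting that $X$ and $\tau X$ have no common summand. ∎

By (c), each morphism $y:FZ\to FY$ has a unique *leading term* $y_0:Z\to Y$ with $y-Fy_0\in J$. Leading terms respect composition. An endomorphism is invertible if its leading term is.

By (2.1) we have isomorphisms, natural in $V\in\mathcal T$,
$$\mathcal T(V,FI_i)\cong\mathcal T(X_i,V)^*.\tag{3.2}$$
The form of the pairing also gives:

**(D)** If $I$ is injective and $b:V\to FI$ satisfies $b\circ\mathcal T(X,V)=0$, then $b=0$.

Finally, $\mathcal T(FY,-)^*\cong\mathcal T(-,F\tau Y[1])$ for $Y\in\mathcal P$. By Yoneda's lemma, the assignment $FY\mapsto F\tau Y$ therefore extends to a $k$-linear autoequivalence $\tau$ of $\mathcal C$. Like every autoequivalence of $\mathcal C$, it preserves $J$.

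## 4. The splitting theorem

Put $E=\operatorname{End}(X)=\Lambda\oplus J(X,X)$. Define a functor
$$\Phi:\mathcal T\to\operatorname{mod}\Lambda,\qquad\Phi V=\mathcal T(X,V)\big/\mathcal T(X,V)J(X,X).$$
By Nakayama's lemma, $\Phi V=0$ if and only if $\mathcal T(X,V)=0$.

For projective $P$ we have $\mathcal T(FP,V)=\operatorname{Hom}_\Lambda(P,\mathcal T(X,V))$. Thus each $h:FP\to V$ has a class $\bar h:P\to\Phi V$, and every map $P\to\Phi V$ arises in this way. For a morphism $y$ between images of projectives, $\overline{hy}=\bar h\,y_0$.

Call a module $N$ *good* if
$$\mathcal T(X,FN)=F\pi\circ\mathcal T(X,FP).$$
Equivalently, $F\mathcal D(\Lambda,N)$ generates $\mathcal T(X,FN)$ as an $E$-module.

**Lemma 4.1.** *Let $N$ be a $\Lambda$-module.*

(a) *An endomorphism $\varphi$ of $FN$ with $\varphi\circ F\pi=0$ is nilpotent.*

(b) *If $N$ is good, the natural map $N\to\Phi FN$ is an isomorphism. If $N$ is also indecomposable, so is $FN$.*

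(c) *$N$ is good if and only if $\operatorname{Ext}^1_\Lambda(N,K)=0$, where $K=\mathcal T(X,\tau X)$.*

*Proof.* (a) Write $\varphi=c\circ F\delta$. The endomorphism $z=(F\delta\circ c)[-1]$ of $FP'$ satisfies $Ff\circ z=0$. Since $f$ is injective, $z_0=0$. So $z$ is nilpotent, and hence so is $\varphi$.

(b) Apply $-\otimes_E\Lambda$ to the exact sequence
$$\mathcal T(X,FP')\to\mathcal T(X,FP)\to\mathcal T(X,FN)\to0.$$
This proves the first assertion. If $N$ is indecomposable and $FN=V_1\oplus V_2$, we may assume $\Phi V_2=0$. The idempotent projecting onto $V_2$ then kills $F\pi$, so it vanishes by (a).

(c) The module $N$ is good exactly when $\mathcal T(X,FP'[1])\to\mathcal T(X,FP[1])$ is injective. By (3.2), this means that $\mathcal T(FP,\tau X)\to\mathcal T(FP',\tau X)$ is surjective. That map is $\operatorname{Hom}_\Lambda(f,K)$. ∎

**Theorem 4.2.** *For every $V\in\mathcal T$, the module $\Phi V$ is good, and*
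$$V\cong F\Phi V\oplus V'\qquad\text{with }\ \mathcal T(X,V')=0.$$

*Proof.* Put $H=\mathcal T(X,V)$, write $HJ$ for $H\cdot J(X,X)$, and let $N=H/HJ$.

*Step 1: maps to injectives.* For an injective module $I$, put
$$L_V(I)=\{b\in\mathcal T(V,FI):b\circ HJ=0\}.$$
Under (3.2), $L_V(I_i)$ is the orthogonal complement of $HJe_i\subseteq He_i=\mathcal T(X_i,V)$. One inclusion is clear. For the other, let $b$ be orthogonal to $HJe_i$ and let $h\in HJ$. Since $HJ$ is an $E$-submodule, $bh$ is orthogonal to all of $\mathcal T(X_i,X)$, so $bh=0$. Consequently
$$\dim L_V(I)=\dim\operatorname{Hom}_\Lambda(N,I).\tag{4.1}$$

Apply this with $V=X$. By Lemma 3.3(a,b), $F$ embeds $\mathcal D(\Lambda,I)$ in $L_X(I)$. The dimensions agree, so $L_X(I)=F\mathcal D(\Lambda,I)$.

Return to an arbitrary $V$. If $b\in L_V(I)$ and $h\in H$, then $bh\in L_X(I)$. Thus $b$ defines a $\Lambda$-linear map $H\to I$ vanishing on $HJ$. This gives $\hat b:N\to I$ with
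$$bh=F(\hat b\,\bar h)\qquad\text{for all }h:FP\to V,\ P\text{ projective}.\tag{4.2}$$
The map $b\mapsto\hat b$ is natural in $I$. It is injective by (D), and therefore bijective by (4.1).

*Step 2: a map $u:V\to FN$.* Use the resolutions of $N$ from §2. Choose $b\in L_V(I)$ with $\hat b=\iota$. Then $Fd\circ b$ corresponds to $d\iota=0$, so it vanishes. Hence $b=F\iota\circ u$ for some $u:V\to FN$.

*Step 3: $F\pi$ factors through $u$.* Choose $g:FP\to V$ with $\bar g=\pi$. By (H4), write $\delta=e\iota$. Then (4.2) gives
$$F\delta\circ ug=Fe\circ bg=F(e\iota\pi)=F(\delta\pi)=0.$$
So $ug=F\pi\circ y$ for some $y\in\operatorname{End}(FP)$. Using Lemma 3.3(b), we get
$$F(\iota\pi)=bg=F(\iota\pi)\circ y=F(\iota\pi y_0).$$
By Lemma 3.3(a) and the injectivity of $\iota$, this gives $\pi=\pi y_0$. Since $\pi$ is a projective cover, $y_0$ is invertible, and hence so is $y$. After replacing $g$ by $gy^{-1}$, we have
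$$\bar g=\pi,\qquad ug=F\pi.$$

*Step 4: a map $v:FN\to V$.* By Nakayama's lemma,
$$H=g\circ\mathcal T(X,FP).\tag{4.3}$$
Thus $HJ\subseteq g\circ J(X,FP)$. The class of $g\circ Ff$ is $\pi f=0$, so $g\circ Ff=gj$ for some $j\in J(FP',FP)$. It follows that
$$F\pi\circ(Ff-j)=ug(Ff-j)=0.$$
Hence $Ff-j=Ff\circ z$ for some $z\in\operatorname{End}(FP')$. Taking leading terms gives $f=fz_0$, so $z_0=1$ and $z$ is invertible. Now $g\circ Ff\circ z=g(Ff-j)=0$, and therefore $g\circ Ff=0$. So $g=v\circ F\pi$ for some $v:FN\to V$.

*Step 5: conclusion.* We have $(uv-1)F\pi=0$. By Lemma 4.1(a), $uv$ is invertible, so $v$ is a split monomorphism. By (4.3), $H=v\circ F\pi\circ\mathcal T(X,FP)$. This shows both that $N$ is good and that a complement of $v$ receives no nonzero map from $X$. ∎

By Lemma 3.3(a), $F$ kills no nonzero module. We obtain:

**Corollary 4.3.** *If $V$ is indecomposable and $\mathcal T(X,V)\ne0$, then $\Phi V$ is good and indecomposable, and $V\cong F\Phi V$.*

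## 5. Regular modules are good

The functor $F'=F\tau$ is also adapted, so §4 applies to it. Let $\Phi'$ be the associated functor, defined using $F'\Lambda=\tau X$. Write $[N]$ for the dimension vector of $N$.

**Lemma 5.1.**

(a) *For $V\in\Theta$, we have $[\Phi'(\tau V)]=[\Phi V]$.*

(b) *Let $V$ be indecomposable and not a summand of $\tau X$. If $\Phi'V\ne0$, then $\Phi V$ is indecomposable and not injective, and $\Phi'V\cong\tau^{-1}\Phi V$.*

*Proof.* (a) The autoequivalence $\tau$ of $\mathcal C$ preserves $J$ and sends $FP_i$ to $F'P_i$.

(b) By Lemma 3.3(d), $\mathcal T(X,V)\neq0$. So $V\cong FN$, where $N=\Phi V$ is good and indecomposable. By Lemma 3.3(d) and goodness,
$$\mathcal T(\tau X,FN)=F\pi\circ\mathcal T(\tau X,FP).$$
By Lemma 3.3(e), this $\operatorname{End}(\tau X)$-module is generated by
$$F\mathcal D(\tau\Lambda,N)=F'\mathcal D(\Lambda,\tau^{-1}N).$$
If $N$ were injective, this space would be zero, contrary to $\Phi'V\ne0$. So $\tau^{-1}N$ is a module, and it is good for $F'$. Now apply Lemma 4.1(b) to $F'$. ∎

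**Proposition 5.2.** *Every regular module is good.*

*Proof.* We have $\operatorname{Ext}^1_\Lambda(R,M)=0$ for $R$ regular and $M$ preinjective. By Lemma 4.1(c), it therefore suffices to prove that each summand $\mathcal T(X,\tau X_i)$ of $K$ is zero or preinjective.

Suppose that this summand is nonzero, and put $N=\Phi(\tau X_i)$. Then $N$ is good and indecomposable, and $FN\cong F\tau P_i$. There are three cases.

*$N$ is preprojective.* This is impossible, because $F$ is injective on $\mathcal P$ and $\tau P_i$ is not a module.

*$N$ is preinjective.* Then $F\pi$ kills $J$ by Lemma 3.3(b). As $N$ is good, $\mathcal T(X,FN)J(X,X)=0$. So $\mathcal T(X,\tau X_i)\cong N$, as required.

*$N$ is regular.* We derive a contradiction. For $r\ge0$ put $N_r=\Phi(\tau^{r+1}X_i)$, so that $N_0=N$. By Lemma 5.1 and induction, $N_r$ is indecomposable and $[\tau^{-1}N_r]=[N_{r-1}]$ for $r\geq1$. Hence $[N_r]=[\tau^rN]$.

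Each $N_r$ is good, so $\operatorname{Ext}^1(N_r,K)=0$. Since $N$ is a quotient of $K$ and $\Lambda$ is hereditary, $\operatorname{Ext}^1(N_r,N)=0$. The Euler form therefore satisfies
$$\langle\tau^rN,N\rangle=\dim\operatorname{Hom}(N_r,N)\ge0\qquad(r\ge0),\tag{5.1}$$
with strict inequality for $r=0$. On the other hand, the AR formula gives
$$\langle\tau^rN,N\rangle=\dim\operatorname{Hom}(N,\tau^{-r}N)-\dim\operatorname{Hom}(N,\tau^{r+1}N).$$
If $Q$ is Euclidean, these numbers sum to zero over a $\tau$-period of $N$. If $Q$ is wild, they are negative for $r\gg0$ by (H2). Both conclusions contradict (5.1). ∎

## 6. Proof of Theorem A

Fix a standard adapted functor $F$.

**Step 1: density.** Let $\mathcal T_0$ consist of the objects $V$ with $\mathcal T(X,V[n])=0$ for all $n$. By Corollary 4.3, every indecomposable outside $\mathcal T_0$ lies in the essential image of $F$.

Since $\Lambda$ generates $\mathcal D$, we have $\mathcal T(F\mathcal D,\mathcal T_0)=0$. Since the injectives also generate $\mathcal D$, (3.2) gives $\mathcal T(\mathcal T_0,F\mathcal D)=0$. So $\mathcal T$ is the product of $\mathcal T_0$ and its orthogonal. Connectedness forces $\mathcal T_0=0$, and $F$ is dense.

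**Step 2: indecomposables and AR triangles.** By Proposition 5.2 and Lemma 4.1(b), for $N\in\mathcal R$ the object $FN$ is indecomposable and $\Phi FN\cong N$. Thus $F$ preserves indecomposables and is injective on $\mathcal R$. We identify $\Phi FM$ with $M$ whenever $M$ is good.

It remains to consider an AR triangle $\tau N\to W\to N\xrightarrow{w}\tau N[1]$ with $N\in\mathcal R$. Its image does not split, since applying $\Phi$ would otherwise split $W\to N$. So $Fw\ne0$.

Let $\varphi:V\to FN$ be a non-isomorphism with $V$ indecomposable. We must show that $Fw\circ\varphi=0$. By (H4), $w$ factors through $\iota$. If $\Phi V=0$, then $F\iota\circ\varphi=0$ by (D), and we are done.

Otherwise $V=FM$ with $M$ good and indecomposable. Put $a=\Phi\varphi:M\to N$. Since $\Phi(\varphi-Fa)=0$ and $N$ is good,
$$(\varphi-Fa)\circ\mathcal T(X,FM)\subseteq F\pi\circ J(X,FP).$$
Lemma 3.3(b) and (D) give $F\iota\circ(\varphi-Fa)=0$. Hence $Fw\circ\varphi=F(wa)$.

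If $a$ were invertible, then $\varphi\circ F(a^{-1})$ would be an endomorphism of $FN$ sent by $\Phi$ to the identity. It would not be nilpotent, so it would be invertible, and then so would $\varphi$. Therefore $a$ is not invertible, and $wa=0$. This proves (1).

**Step 3: $F\mathcal R$ does not meet any $\Theta[n]$.** Suppose otherwise. By Step 2, $F$ maps a regular component into $\Theta[n]$. It maps the neighbours of each vertex onto the neighbours of its image, and preserves the number of middle terms in AR triangles.

A quasi-simple module then gives a $\tau$-orbit in $\Theta[n]$ whose AR triangles have one middle term. Every vertex of $\mathbb ZQ$ is at distance less than $|Q_0|$ from this orbit. Lifting walks, every vertex of the regular component is at distance less than $|Q_0|$ from a quasi-simple module. This is false both for tubes and for $\mathbb ZA_\infty$.

Together with Corollary 4.3, this proves:

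**(∗)** If $M\in\mathcal P[n]$ and $\mathcal T(X,FM)\ne0$, then $FM\cong FN$ for a good module $N\in\mathcal P[n']$, where $n'\in\{0,1\}$ and $\Theta[n']=\Theta[n]$.

**Step 4: if $m\ne1$, then $J=0$.** Let $r\ge1$. If $\mathcal T(X,F\tau^rP_i)\ne0$, then (∗) applies with $n'=0$. It says that $\tau^rP_i$ is a module, which is false. So these spaces vanish, and (3.1) gives $J(X,-)=0$. Applying the powers of the autoequivalence $\tau$ of $\mathcal C$ gives $J=0$.

Now let $M\in\mathcal P[n]$, where $n$ is arbitrary if $m=0$, and $0\le n<m$ if $m\ge2$. We claim that
$$F:\mathcal D(\Lambda,M)\to\mathcal T(X,FM)\quad\text{is bijective.}\tag{6.1}$$
It is injective by Lemma 3.3(a). If the target is nonzero, then (∗) applies with $n'=n$, so $M$ is a good module. Since $E=\Lambda$, the map is then surjective.

If $m=0$, apply (6.1) to all $M=\Lambda[n]$. It follows that $F$ is fully faithful, hence an equivalence. This completes the case $m=0$. From now on assume $m\ge1$.

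**Step 5: construction of $\gamma$.** The shift $[m]$ is an autoequivalence of $\mathcal C$ and an automorphism of the translation quiver $\Theta$. So $X[m]\cong FY$, where $Y$ is the sum of the objects on a section of $\mathcal P$. Fix such an isomorphism. Since $[m]$ preserves $J$, the composite
$$\Lambda\to\operatorname{End}(X[m])\cong\operatorname{End}(FY)\xrightarrow{\ y\mapsto y_0\ }\operatorname{End}(Y)$$
is an isomorphism.

By Lemma 3.1, it extends to a standard functor $\sigma:\mathcal D\to\mathcal D$ with $\sigma\Lambda=Y$. By (H3), $\sigma$ is an equivalence, and it preserves $\mathcal P$. It also preserves $\mathcal R$, because $\mathcal R$ consists of the indecomposables that lie in no shift of $\mathcal P$ and receive a nonzero map from $\mathcal P$. Put
$$\gamma=\sigma^{-1}[m].$$
Then $\gamma\mathcal P=\mathcal P[m]$ and $\gamma\mathcal R=\mathcal R[m]$. The functors $F_1=[m]F$ and $F_2=F\sigma$ are standard and adapted, and they agree on $\operatorname{proj}\Lambda$ modulo $J$.

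**Step 6: the case $m\ge2$.** Here $J=0$, so $F_1\cong F_2$ by Lemma 3.1. Hence $F\gamma\cong F$. This gives a functor $\mathcal D/\gamma\to\mathcal T$, whose maps on morphisms are
$$\bigoplus_{i\in\mathbb Z}\mathcal D(L,\gamma^iM)\to\mathcal T(FL,FM).\tag{6.2}$$
Both sides are cohomological in each variable. It therefore suffices to prove bijectivity for $L=\Lambda[s]$ and $M\in\mathcal P[n]$, for all $s,n$.

Replacing $M$ within its $\gamma$-orbit, assume $0\le n-s<m$. The $i$-th summand can be nonzero only if $n-s+im\in\{0,1\}$, which forces $i=0$. So (6.2) is bijective by (6.1). Together with density, this proves (3).

If $M,N$ are indecomposable and $FM\cong FN$, then (6.2) expresses $\mathrm{id}_M$ as a sum of maps factoring through the objects $\gamma^iN$. Since $\operatorname{End}(M)$ is local, $M\cong\gamma^iN$ for some $i$. This proves (2) for $m\ge2$.

**Step 7: the case $m=1$.** The functors $F_1$ and $F_2$ agree on the objects of $\mathcal P$, since they agree on the $P_i$ and preserve AR triangles.

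They also define the same functor $\Psi:\mathcal T\to\operatorname{mod}\Lambda$ by the construction of §4, because they agree on $\operatorname{proj}\Lambda$ modulo $J$. Let $N\in\mathcal R$. Proposition 5.2 and Lemma 4.1(b), applied to $F_1$, show that $F_1N$ is indecomposable and $\Psi F_1N\cong N$. Corollary 4.3, applied to $F_2$, then gives $F_1N\cong F_2N$.

It follows that $F\gamma M\cong FM$ for every indecomposable $M$. The set $\mathcal P\cup\mathcal R$ meets each $\gamma$-orbit exactly once. By adaptedness and Steps 2 and 3, $F$ is injective on this set. This proves (2) and completes the proof. ∎

## 7. Proofs of Theorems B and C

### Proof of Theorem C

The "if" direction is clear. For the converse, put $\mathcal T=D^b(\operatorname{mod}A)$. This category is connected. Indeed, in any product decomposition all indecomposable projectives lie in one factor, and objects of the other factor then have zero cohomology.

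Suppose that $m\ge1$, and let $N\in\mathcal R$. For each $r$ we have $FN[-rm]\cong F(\gamma^rN[-rm])$, and $\gamma^rN[-rm]$ is a nonzero module. By Lemma 3.3(a), $\mathcal T(X,FN[-rm])\neq0$ for all $r$. This is impossible for bounded complexes when $r\gg0$. So $m=0$, and Theorem A applies. ∎

### Proof of Theorem B

Put $\mathcal T=\underline{\operatorname{mod}}\,A$. In any product decomposition of $\mathcal T$, all simple modules lie in one factor, because the Ext-quiver of $A$ is connected. They generate $\mathcal T$, so $\mathcal T$ is connected.

For a nonprojective module $V$ we have $\mathcal T(V[n],A/\operatorname{rad}A)\ne0$ for all $n$. No pair of objects in $\mathcal D$ has this property. Hence $m\ge1$, and (1) follows from Theorem A.

**The wild case.** There are infinitely many nonisomorphic $N\in\mathcal R$ of some fixed dimension. The modules $FN$ are pairwise nonisomorphic and indecomposable. Their dimensions are bounded, because they are stably cones of maps $FP'\to FP$ between modules of bounded dimension. Moreover, $\tau FN\cong F\tau N\not\cong FN$.

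Over a tame algebra, almost all indecomposables of each dimension are $\tau$-invariant, by Crawley-Boevey [CB]. So $A$ is not tame. By Drozd's dichotomy it is wild.

**The Euclidean case.** For a bimodule $B$ over $k[x]$ and an algebra, write
$$B_{\lambda,r}=k[x]/(x-\lambda)^r\otimes_{k[x]}B.$$
We construct $m$ bimodules over $k[x]$ and $A$, each free of finite rank over $k[x]$, whose specialisations give almost all indecomposable $A$-modules of each dimension. This is what (2) asserts.

The algebra $\Lambda$ has one such bimodule $U$ [R2]. Its standard resolution has the form
$$0\to k[x]\otimes P'\xrightarrow{\ \sum_s x^s\otimes f_s\ }k[x]\otimes P\to U\to0,$$
and remains exact after specialisation.

Fix $n$ with $0\le n<m$. Represent the maps $Ff_s[n]$ by $A$-module maps $\varphi_s:Z'\to Z$. Choose an embedding $\varepsilon:Z'\to Z''$ into an injective $A$-module. Let $B$ be the cokernel of
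$$\Big(\sum_s x^s\otimes\varphi_s,\ 1\otimes\varepsilon\Big):k[x]\otimes Z'\to k[x]\otimes(Z\oplus Z'').$$
This map splits over $k[x]$, so $B$ is free over $k[x]$. The description of cones in the stable category gives
$$B_{\lambda,r}\cong FU_{\lambda,r}[n]\quad\text{in }\mathcal T.$$

We next remove projective summands. Write
$$k(x)\otimes_{k[x]}B=B'\oplus(k(x)\otimes G),$$
where $G$ is a projective $A$-module and $B'$ has no projective summand. Over a self-injective algebra, a module has no projective summand exactly when it is annihilated by the socle of the algebra.

Let $C^{(n)}$ be the image of $B$ in $B'$. It is free of finite rank over $k[x]$ and is annihilated by $\operatorname{soc}A$. After inverting some nonzero polynomial, $B$ becomes isomorphic to $C^{(n)}\oplus(k[x]\otimes G)$. Thus, for $\lambda$ outside a finite set and for all $r$, the module $C^{(n)}_{\lambda,r}$ has no projective summand and is stably isomorphic to $FU_{\lambda,r}[n]$.

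Finally, let $V$ be an indecomposable nonprojective $A$-module of dimension $d$. By Theorem A, $V\cong FN[n]$ for an indecomposable module $N$ and some $-1\le n<m$, with $n\ge0$ if $N$ is regular. Lemma 3.3(a) gives
$$\dim N\le\dim\mathcal T(X[n],V)\le cd,$$
where $c$ bounds the dimensions of modules representing $X[-1],\dots,X[m-1]$.

All but finitely many indecomposable $\Lambda$-modules of dimension at most $cd$ are regular modules $U_{\lambda,r}$ with $\lambda$ outside the excluded finite sets. Hence all but finitely many such $V$ are isomorphic to some $C^{(n)}_{\lambda,r}$. So $A$ is domestic. ∎
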